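\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Koszul duality for equivariant little disks}
\author{Claude}
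\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the little disks operad of a representation $V$ of a compact Lie group $G$ is Koszul self-dual in genuine equivariant stable homotopy theory. More precisely, we connect its suspension spectrum to the $V$-fold suspension of its Koszul dual by operad maps which in arity $n$ are equivalences for all closed subgroups of $G\times\Sigma_n$. On underlying spectra this is a theorem of Ching and Salvatore~\cite{CS}. We also identify the $V$-fold bar construction of an algebra with the $V$-fold suspension of its derived indecomposables. For finite $G$, we recover the spectral Lie operad, with its fixed points for all graph subgroups, as a limit of the Koszul duals of little disks operads.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Getzler and Jones~\cite{GJ} showed that the homology of the little $d$-disks operad is its own Koszul dual, up to a $d$-fold suspension. Fresse~\cite{Fresse} lifted this to chains, and Lurie~\cite{Lurie} and Ayala and Francis~\cite{AF} developed the corresponding duality for algebras. The statement for operads of spectra was proved by Ching and Salvatore~\cite{CS}. Malin~\cite{Malin1,Malin2} later found other proofs and extended it to framed manifolds.

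For a representation $V$ of a group $G$, the little disks operad $D_V$ acts on $V$-fold loop spaces (cf.~\cite{GM}), and its algebras are the coefficients of equivariant factorization homology (cf.~\cite{Horev,HKZ}). Its equivariant homotopy type involves the fixed points of $D_V(n)$ under subgroups of $G\times\Sigma_n$, which parametrize transfers and norms (cf.~\cite{BH}). This raises the question whether $D_V$ is self-dual in this genuine sense. The equivalence of~\cite{CS} respects the action of the orthogonal group, but it is established as an equivalence of underlying spectra. Even for finite spectra this is a weaker property: the element $3-[C_2]$ of the Burnside ring has underlying degree $1$ and degree $3$ on fixed points. To our knowledge the question has remained open. The equivariant Koszul duality of~\cite{MA} concerns a different setting, namely diagrams of differential graded algebras on the orbit category.

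We answer the question for every compact Lie group $G$ and every nonzero orthogonal representation $V$. Let $F_V$ be the Fulton--MacPherson model of $D_V$ and let $KF_V$ be its Koszul dual in the sense of Ching~\cite{Ching}. Theorem~\ref{thm: main} provides a chain of maps of operads in orthogonal $G$-spectra
\[
\Sigma^\infty_+D_V\ \simeq\ \Sigma^V KF_V,
\]
each of which induces in arity $n$ an isomorphism on $\pi_*^H$ for every closed subgroup $H\leqslant G\times\Sigma_n$. We do not treat the modules associated with general $G$-manifolds.

We follow a strategy of Malin~\cite{Malin2}. One views the Koszul dual as the coendomorphism operad of a trivial right module (cf.~also~\cite{Espic}) and lets the little disks act by collapse maps on compactified configuration spaces, as in~\cite{AF}. To control all fixed points, we work with a strict version of the coendomorphism operad, built from products instead of wedges. Its homotopy type can be determined before stabilization, at every subgroup and every representation, by an induction over the arity. The stable part of the argument then reduces to equivariant Alexander duality~\cite{LMS}.

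The paper is organized as follows. Sections 2 and 3 collect what we need about equivariant spectra and about operads. In Section 4 we introduce coendomorphism operads of right modules and compute them. In Section 5 we exhibit two resolutions of the same trivial module, one made of configurations and one made of trees. Comparing them yields the self-duality in Section 6. Section 7 contains the applications to algebras and to the spectral Lie operad. The duality statement for configuration spaces is proved in the appendix.

\section{Recollections on equivariant stable homotopy theory}

In this section $L$ is a compact Lie group. Spaces are compactly generated and weak Hausdorff, subgroups are closed, and representations are orthogonal and finite dimensional. We write $X^+$ for the one point compactification of $X$ and $X_+$ for $X$ with a disjoint basepoint. General references are~\cite{LMS,MM} and~\cite[Chapter 3]{Schwede}.

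\subsection{Cofibrations}
A based $L$-map $A\to X$ is an \emph{$L$-cofibration} if it has the homotopy extension property for based $L$-maps. Equivalently, $X\wedge[0,1]_+$ retracts equivariantly onto the mapping cylinder. This property is preserved by cobase change, by smashing with a based $L$-space, by restriction along a homomorphism to $L$ and by pushout product with $S^{k-1}_+\to D^k_+$. A based $L$-space is \emph{$L$-contractible} if its identity is based $L$-homotopic to the constant map.

\begin{Lemma}\label{lem: extension}
If $A\to X$ is an $L$-cofibration and $Y$ is $L$-contractible, then every based $L$-map $A\to Y$ extends to a based $L$-map $X\to Y$.
\end{Lemma}
\begin{proof}
The map is $L$-homotopic to the constant map, which extends.
\end{proof}

\subsection{Orthogonal spectra}\label{subsec: spectra}
An \emph{orthogonal $L$-spectrum} is an orthogonal spectrum $X$ with an action of $L$. For $H\leqslant L$ and an $H$-representation $W$, the space $X(W)$ carries the diagonal $H$-action. For $k\geq0$ one sets
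\[
\pi_k^H(X)=\colim_W\,[S^{W\oplus\mathbb R^k},X(W)]^H,\qquad
\pi_{-k}^H(X)=\colim_W\,[S^{W},X(W\oplus\mathbb R^k)]^H,
\]
where $W$ runs through the subrepresentations of a complete $H$-universe. A map is a \emph{genuine equivalence} if it induces isomorphisms on $\pi_*^H$ for all $H\leqslant L$. We call $X\to Y$ a \emph{level equivalence} if $X(W)^H\to Y(W)^H$ is a weak equivalence for all $H\leqslant L$ and all $H$-representations $W$. Level equivalences are genuine equivalences. For an $L$-representation $N$, the functors $S^N\wedge-$ and $\Omega^N$ preserve genuine equivalences and are mutually inverse up to genuine equivalence.

For based $L$-spaces $A$ and $Y$ we define an orthogonal $L$-spectrum by
\[
\map(A,Y)(W)=\Map_*(A,Y\wedge S^W).
\]
We say that $A$ is \emph{finite} if it is based $L$-homotopy equivalent to a finite $L$-CW complex. In this case the functor $\Map_*(A,-)$ preserves genuine equivalences (cf.~\cite[III.3]{MM}). Hence $\map(A,S^N)$ is a model for the derived function spectrum from $\Sigma^\infty A$ to $\Sigma^\infty S^N$, and the assembly map
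\begin{equation}\label{eq: assembly}
S^N\wedge\map(A,S^0)\longrightarrow\map(A,S^N)
\end{equation}
is a genuine equivalence.

\subsection{Alexander duality}
For a pair of $L$-spaces $(Y,Y')$, let $Y\hq Y'$ be the mapping cone of $Y'_+\to Y_+$. We use the following case of~\cite[III.4]{LMS}.

\begin{Thm}[Equivariant Alexander duality]\label{thm: Alexander}
Let $X$ be a compact smooth $L$-submanifold, possibly with boundary, of an $L$-representation $N$. Then the map
\[
X_+\wedge\bigl(N\hq(N\setminus X)\bigr)\longrightarrow N\hq(N\setminus0)\simeq S^N
\]
induced by $(x,y)\mapsto y-x$ is a duality pairing. That is, in the genuine $L$-equivariant stable category its adjoint identifies $\Sigma^\infty_+X$ with the function spectrum from $N\hq(N\setminus X)$ to $S^N$.
\end{Thm}

\section{Recollections on operads}

For the rest of the paper we fix a compact Lie group $G$ and a nonzero $G$-representation $V$ with open unit ball $\Ball$.

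\subsection{Operads and right modules}
The letters $I$ and $J$ denote nonempty finite sets, and $\Sigma_I$ is the group of permutations of $I$. For a surjection $f\colon J\to I$ we write $J_i=f^{-1}(i)$. For a nonempty subset $A\subset J$, the set $J/A$ is obtained by collapsing $A$ to a point. Operads and modules are functors on nonempty finite sets and bijections, so there are no operations of arity zero. They carry $G$-actions commuting with all structure maps. The value on a one point set is denoted by $P(1)$, and an operad of spaces is \emph{reduced} if $P(1)$ is a point.

A \emph{module} over a reduced operad $P$ always means a right module in based $G$-spaces. Thus it consists of based $G$-spaces $M(J)$ and natural, associative and unital $G$-maps
\[
M(J/A)\wedge P(A)_+\longrightarrow M(J),\qquad m\wedge p\mapsto m\circ_Ap.
\]
Given a partition $S$ of $J$, a point $m\in M(S)$ and points $p_s\in P(s)$ for the blocks $s\in S$, we write $m\circ(p_s)\in M(J)$ for the iterated composite. Colimits of modules and smash products with based $G$-spaces are formed in each arity. Maps and homotopies of modules are $G$-equivariant unless we say otherwise.

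\begin{Def}
A map $\Op\to\Op'$ of operads in orthogonal $G$-spectra is a \emph{genuine equivalence} (resp.\ \emph{level equivalence}) if each $\Op(I)\to\Op'(I)$ is a genuine equivalence (resp.\ level equivalence) of $G\times\Sigma_I$-spectra.
\end{Def}

\begin{Def}
The \emph{$V$-fold suspension} of an operad $\Op$ in orthogonal $G$-spectra is given by
\[
(\Sigma^V\Op)(I)=\Omega^V\bigl((S^V)^{\wedge I}\wedge\Op(I)\bigr).
\]
To compose $\alpha$ in arity $I$ with elements $\beta_i$ in arities $J_i$, one applies $\alpha$, then applies $\beta_i$ to the $i$th copy of $S^V$, and then composes in $\Op$.
\end{Def}

So $(\Sigma^V\Op)(I)$ is a model for $S^{V^I-V}\wedge\Op(I)$, and $\Sigma^V$ preserves genuine equivalences.

\subsection{Little disks and the Fulton--MacPherson operad}
A point of the \emph{little disks operad} $D_V(I)$ is a family of maps $d_i\colon\Ball\to\Ball$, $i\in I$, of the form $d_i(x)=c_i+r_ix$ with $r_i>0$, whose images are disjoint. The group $G$ acts by conjugation. Let $\Conf_I(U)$ be the space of injections $I\to U$. Taking centers defines a $G\times\Sigma_I$-homotopy equivalence $D_V(I)\to\Conf_I(\Ball)$, since this map has an equivariant section and the admissible radii for given centers form a convex set.

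For $x\in\Conf_J(V)$ consider the directions and ratios
\[
\frac{x_i-x_j}{|x_i-x_j|}\in S(V),\qquad\frac{|x_i-x_j|}{|x_i-x_k|}\in[0,\infty],
\]
indexed by pairs and triples of distinct elements of $J$. They define a map $\theta$ from $\Conf_J(V)$ to a product of spheres and intervals. Let $F_V(J)$ be the closure of its image, and let $V[J]\subset V^J\times F_V(J)$ be the closure of its graph. The coordinates in $V^J$ are called \emph{locations}. For an open set $U\subset V$, let $U[J]\subset V[J]$ be the set of points all of whose locations lie in $U$. We use the following standard facts (cf.~\cite{AS,GJ,Sinha} and~\cite[Chapter 5]{LV}).

\begin{Prop}\label{prop: FM}
\begin{itemize}
\item[(a)] The spaces $F_V(J)$ form a reduced operad. Each is a compact smooth manifold with corners, with interior the image of $\theta$, and $O(V)\times\Sigma_J$ acts smoothly on it.
\item[(b)] The operad $F_V$ acts from the right on the spaces $U[J]$. Every point of $U[J]$ is uniquely of the form $x\circ(p_s)$ with $S$ a partition of $J$, $x\in\Conf_S(U)$ and $p_s\in F_V(s)$. The location of $j\in s$ in this point is $x_s$.
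\end{itemize}
The structure maps commute with $O(V)$, and those in \textup{(b)} also commute with translations and positive dilations.
\end{Prop}

Averaging an inward pointing vector field gives an equivariant collar of $\partial F_V(J)$. Hence $\partial F_V(J)_+\to F_V(J)_+$ is a $G\times\Sigma_J$-cofibration and $\theta\colon\Conf_J(V)\to F_V(J)$ is a $G\times\Sigma_J$-homotopy equivalence.

\begin{Rmk}
The operads $D_V$ and $F_V$ have the same equivariant homotopy type. Indeed, Salvatore~\cite{Salvatore} defines an operad map from the Boardman--Vogt resolution of $D_V$ to $F_V$ by shrinking disks according to edge lengths and taking centers. This formula is invariant under $O(V)$ and extends the equivariant homotopy equivalences $D_V(J)\to\Conf_J(\Ball)\to F_V(J)$. We use $F_V$ to form the Koszul dual because it is reduced.
\end{Rmk}

\subsection{The bar construction and the Koszul dual}\label{subsec: bar}
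We recall the constructions of Ching~\cite{Ching} in a form that suits us. Let $P$ be either $F_V$ or the commutative operad $\Com$, whose spaces are points.

For $|J|\geq2$, a \emph{$J$-tree} is a set $T$ of subsets of $J$, called vertices, such that $J\in T$, every vertex has at least two elements, and any two vertices are nested or disjoint. For $A\in T$, let $\inp(A)$ be the set of maximal elements among the vertices and singletons properly contained in $A$. The \emph{parent} of $A\neq J$ is the smallest vertex properly containing it. We put
\[
P_T=\prod_{A\in T}P(\inp(A)),\qquad
\Delta_T=\{h\colon T\to[0,1]\mid h(A)\geq h(A')\text{ if }A\subset A'\},
\]
and call $h(A)$ the \emph{height} of $A$. Let $X(J)$ be the quotient of $\bigsqcup_T\Delta_T\times P_T$ in which a vertex having the same height as its parent may be deleted, the two labels being composed in $P$. Every point has a unique \emph{normal form}, in which no deletion is possible. Two labelled trees are equivalent if and only if deletions lead from both to a common one. This is a closed condition, so $X(J)$ is compact Hausdorff.

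Let $X_0(J)$ be the closed subspace where $h(J)=0$ and $X_1(J)$ the closed subspace where some height is $1$. We define
\[
EP(J)=X(J)/X_0(J),\qquad BP(J)=X(J)/\bigl(X_0(J)\cup X_1(J)\bigr).
\]
We also set $EP(1)=BP(1)=S^0$, where the point other than the basepoint is the empty tree. The sequence $EP$ is a $P$-module: $x\circ_Ap$ is obtained from $x$ by adding the vertex $A$ with label $p$ and height $1$. By~\cite{Ching}, $BP$ and $EP$ are the realizations of the simplicial bar constructions $B(1,P,1)$ and $B(1,P,P)$.

\begin{Lemma}\label{lem: cells}
Let $|J|\geq2$ and filter $BP(J)$ by the number of vertices. The $k$th stage is obtained from the previous one by attaching $\bigsqcup_{|T|=k}\Delta_T\times P_T$ along $\bigsqcup_{|T|=k}\partial\Delta_T\times P_T$. In particular, $BP(J)$ is a finite $G\times\Sigma_J$-space.
\end{Lemma}
\begin{proof}
The points other than the basepoint correspond to normal forms with $h$ in the interior of $\Delta_T$. This gives the first claim, as all spaces are compact. For the second, the stabilizer of $T$ acts linearly on the convex polytope $\Delta_T$ and smoothly on the compact manifold with corners $P_T$. So $\Delta_T\times P_T$ and $\partial\Delta_T\times P_T$ have the homotopy type of finite equivariant CW complexes~\cite{Illman}.
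\end{proof}

For a surjection $f\colon J\to I$ there is a \emph{cutting map}
\[
\delta_f\colon EP(J)\longrightarrow BP(I)\wedge\bigwedge_{i\in I}EP(J_i).
\]
If $|I|=1$, it is the identity. Otherwise, consider a labelled tree $T$. It is sent to the basepoint unless every $J_i$ with at least two elements is a vertex. In the remaining case, the vertices contained in $J_i$ form a $J_i$-tree $T_i$. The other vertices are unions of fibers of $f$ and form an $I$-tree $T'$. Let $a_i$ be the height of the smallest vertex of $T'$ containing $i$. If some $a_i$ equals $1$, which happens precisely when $T'$ has a vertex of height $1$, the value is the basepoint. If not, the value is $T'\wedge\bigwedge_iT_i$, where each height $h$ on $T_i$ is replaced by $(h-a_i)/(1-a_i)$.

\begin{Lemma}\label{lem: cutting}
The maps $\delta_f$ are well defined, continuous, $G$-equivariant and natural in bijections. Moreover, the following hold.
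\begin{itemize}
\item[(a)] If $f$ factors through $\bar f\colon J/A\to I$, then $\delta_f(x\circ_Ap)=\delta_{\bar f}(x)\circ_Ap$. Otherwise $\delta_f(x\circ_Ap)$ is the basepoint. In particular, $\delta_f$ induces a map $BP(J)\to BP(I)\wedge\bigwedge_iBP(J_i)$.
\item[(b)] For surjections $f'\colon J\to I'$ and $g\colon I'\to I$ with composite $f$ we have
\[
(\delta_g\wedge\id)\circ\delta_{f'}=\Bigl(\id\wedge\bigwedge_{i\in I}\delta_{f'|J_i}\Bigr)\circ\delta_f.
\]
\item[(c)] $\delta_{\id}$ is the projection $EP(I)\to BP(I)$.
\end{itemize}
\end{Lemma}
\begin{proof}
If the vertex $J_i$ has the same height as its parent, then either $a_i=1$ or the rescaled tree $T_i$ lies in $X_0(J_i)$. So the value is the basepoint both before and after deleting $J_i$. Every other deletion takes place inside $T'$ or inside one $T_i$. Thus $\delta_f$ is well defined. On $\Delta_T\times P_T$, continuity is only in question where some $a_i$ tends to $1$. There $T'$ tends to the basepoint, and so does the smash product, because the other factors are compact.

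The first case of (a) holds because rescaling fixes the height $1$. In the second case, either the tree cannot be cut or $A$ becomes a vertex of $T'$ of height $1$. In (b), both sides cut the tree at the fibers of $f$ and of $f'$. The resulting heights agree, since rescaling divides $1-h$ by $1-a_i$. The remaining statements are immediate.
\end{proof}

So $BP$ is a cooperad of based $G$-spaces.

\begin{Def}
The \emph{Koszul dual} of $P$ is the operad in orthogonal $G$-spectra with $KP(I)=\map(BP(I),S^0)$ and composition dual to the cutting maps. The \emph{spectral Lie operad} is $\Lie=K\Com$.
\end{Def}

By Lemma~\ref{lem: cells}, $KP(I)$ is the dual of $BP(I)$ in the genuine $G\times\Sigma_I$-equivariant stable category.

\section{Coendomorphism operads of modules}

From now on, modules are modules over $F=F_V$.

\subsection{Resolutions}
For a module $M$, let $\partial M(J)\subset M(J)$ consist of the basepoint and all points $m\circ_Ap$ with $|A|\geq2$.

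\begin{Def}\label{def: resolution}
A module $M$ is a \emph{resolution} if all $M(J)$ are compact Hausdorff and the following conditions hold.
\begin{itemize}
\item[(a)] For all $J$, the assignment $(m,(p_s))\mapsto m\circ(p_s)$ is a bijection
\[
\bigsqcup_{S}\,\bigl(M(S)\setminus\partial M(S)\bigr)\times\prod_{s\in S}F(s)\longrightarrow M(J)\setminus\{*\},
\]
where $S$ runs through the partitions of $J$.
\item[(b)] For all $J$, the inclusion $\partial M(J)\to M(J)$ is a $G\times\Sigma_J$-cofibration.
\item[(c)] For $|J|\geq2$, the space $M(J)$ is $G\times\Sigma_J$-contractible.
\end{itemize}
\end{Def}

One should think of $M$ as a cofibrant replacement of the trivial module with value $M(1)$ in arity one. Condition (a) allows us to construct maps one arity at a time.

\begin{Lemma}\label{lem: boundary}
Let $M$ be a resolution, $Z$ a module and $D$ a compact Hausdorff space. Suppose that $\varphi\colon D_+\wedge M\to Z$ is a module map defined in arities less than $|J|$. Here we disregard the $G$-actions. Then
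\[
t\wedge(m\circ_Ap)\longmapsto\varphi(t\wedge m)\circ_Ap
\]
is a well defined continuous map $D_+\wedge\partial M(J)\to Z(J)$.
\end{Lemma}
\begin{proof}
A point of $\partial M(J)$ other than the basepoint is uniquely of the form $m'\circ(p_s)$ as in (a), and then $|S|<|J|$. We send $t\wedge(m'\circ(p_s))$ to $\varphi(t\wedge m')\circ(p_s)$. Writing $m$ in the form (a) and using associativity shows that this map is given by the displayed formula. It is continuous because the spaces $D\times M(J/A)\times F(A)$ are compact and finitely many of them cover the Hausdorff space $D_+\wedge\partial M(J)$.
\end{proof}

\subsection{The coendomorphism operad}
Let $N$ be a module and $Y$ a based space. We define
\begin{equation}\label{eq: Z}
Z_I(N;Y)(J)=\prod_{f\colon J\twoheadrightarrow I}\Bigl(\bigwedge_{i\in I}N(J_i)\wedge Y\Bigr).
\end{equation}
This is a module. The $f$-component of $z\circ_Ap$ is $z_{\bar f}\circ_Ap$ if $f$ factors through $\bar f\colon J/A\to I$, and it is the basepoint otherwise. The group $\Sigma_I$ acts on this module by relabelling the fibers.

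For a second module $M$, let $\C_I(M,N;Y)$ be the space of all module maps $M\to Z_I(N;Y)$, equivariant or not. A point of it is a family of maps
\[
\varphi_f\colon M(J)\longrightarrow\bigwedge_{i\in I}N(J_i)\wedge Y,\qquad f\colon J\twoheadrightarrow I,
\]
natural for bijections over $I$, such that
\begin{equation}\label{eq: compatibility}
\varphi_f(m\circ_Ap)=
\begin{cases}
\varphi_{\bar f}(m)\circ_Ap&\text{if $f$ is constant on $A$,}\\
*&\text{otherwise.}
\end{cases}
\end{equation}
With the conjugation action of $G$, the spaces $\C_I(M,N;S^W)$ form an orthogonal $G\times\Sigma_I$-spectrum $\C_I(M,N)$. It is contravariant in $M$ and covariant in $N$. In each variable it takes homotopies of modules to equivariant homotopies.

\begin{Def}
The \emph{coendomorphism operad} of $M$ is given by $\E(M)(I)=\C_I(M,M)$. For a surjection $g\colon I'\to I$, the composite of $\varphi$ in arity $I$ with elements $\psi^i$ in arities $I'_i$ has the components
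\[
\Bigl(\bigwedge_{i\in I}\psi^i_{f'|J_i}\wedge\id\Bigr)\circ\varphi_{gf'},\qquad f'\colon J\twoheadrightarrow I',
\]
where $J_i=(gf')^{-1}(i)$ and the sphere coordinates are collected on the right. The unit is the identity of $M$.
\end{Def}

These components satisfy~\eqref{eq: compatibility}. This is clear if $f'$ is constant on $A$, and also if $gf'$ is not. In the remaining case $A$ lies in some $J_i$, the $i$th coordinate of $\varphi_{gf'}(m\circ_Ap)$ has the form $m'\circ_Ap$, and $\psi^i_{f'|J_i}$ sends it to the basepoint. The operad axioms follow from those for composition of maps.

By~\eqref{eq: compatibility}, the component $\varphi_{\id_I}$ is trivial on $\partial M(I)$. It therefore defines a map of $G\times\Sigma_I$-spectra
\[
\ev\colon\C_I(M,N)\longrightarrow\map\bigl(M(I)/\partial M(I),\,N(1)^{\wedge I}\bigr).
\]

\begin{Prop}\label{prop: evaluation}
Let $M$ and $N$ be resolutions, $H\leqslant G\times\Sigma_I$ and $Y$ a based $H$-space. Then
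\[
\ev\colon\C_I(M,N;Y)^H\longrightarrow\Map_*\bigl(M(I)/\partial M(I),\,N(1)^{\wedge I}\wedge Y\bigr)^H
\]
has the right lifting property for the inclusions $S^{k-1}\to D^k$, $k\geq0$. In particular, $\ev$ is a level equivalence of $G\times\Sigma_I$-spectra.
\end{Prop}
\begin{proof}
Write $Z=Z_I(N;Y)$ and let $H$ act on $M$ and on $F$ through $G$. Given a lifting problem, we have to extend an $H$-equivariant module map $S^{k-1}_+\wedge M\to Z$ over $D^k_+\wedge M$, with prescribed component at $\id_I$. We proceed by induction on the arity $|J|$.

If $|J|<|I|$, then $Z(J)$ is a point. If $|J|=|I|$, the factors in~\eqref{eq: Z} are indexed by the bijections $J\to I$, which $\Sigma_J$ permutes freely and transitively. So a natural map in this arity is the same as its component at $\id_I$. It is $H$-equivariant if and only if that component is, and it satisfies~\eqref{eq: compatibility} if and only if that component is trivial on $\partial M(I)$. Hence the lifting problem supplies the required map in this arity.

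Now let $|J|>|I|$. We claim that $Z(J)$ is $H\times\Sigma_J$-contractible. By Definition~\ref{def: resolution}(c), we can choose $G$-contractions of the spaces $N(A)$ with $|A|\geq2$ which are natural in bijections. On $N(1)$ and on $Y$ we take the constant homotopy. Running these homotopies at the same time in all coordinates of~\eqref{eq: Z} gives an $H\times\Sigma_J$-homotopy. It ends at the constant map, because every surjection $J\to I$ has a fiber with at least two elements. This proves the claim.

By Lemma~\ref{lem: boundary}, the given map and the lower arities determine a map
\[
S^{k-1}_+\wedge M(J)\ \cup\ D^k_+\wedge\partial M(J)\longrightarrow Z(J),
\]
and the defining formula shows that it is $H\times\Sigma_J$-equivariant. The inclusion of its source in $D^k_+\wedge M(J)$ is an $H\times\Sigma_J$-cofibration by Definition~\ref{def: resolution}(b). Lemma~\ref{lem: extension} provides an equivariant extension, and any such extension is compatible with the module structure up to arity $|J|$. This completes the induction.
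\end{proof}

\begin{Cor}\label{cor: uniqueness}
If $M$ and $N$ are resolutions, every based $G$-homeomorphism $M(1)\to N(1)$ extends to a homotopy equivalence of modules $M\to N$.
\end{Cor}
\begin{proof}
Apply Proposition~\ref{prop: evaluation} with $|I|=1$, $Y=S^0$ and $H=G$. The case $k=0$ extends the homeomorphism and its inverse to module maps. The case $k=1$ shows that both composites are homotopic to the identity.
\end{proof}

\subsection{Homotopy invariance}
The operad $\E(M)$ is not a functor of $M$. We use the standard remedy, the coendomorphism operad of a map (cf.~\cite{BergerMoerdijk}).

\begin{Prop}\label{prop: invariance}
If the modules $M$ and $N$ are homotopy equivalent, then $\E(M)$ and $\E(N)$ are connected by a chain of level equivalences of operads.
\end{Prop}
\begin{proof}
Let $C$ be the mapping cylinder of a homotopy equivalence $M\to N$. Both end inclusions are homotopy equivalences of modules. Let $j\colon M'\to C$ be one of them. It suffices to compare $\E(M')$ with $\E(C)$. Define $\E(j)(I)$ as the pullback of
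\[
\C_I(M',M')\xrightarrow{\ j_*\ }\C_I(M',C)\xleftarrow{\ j^*\ }\C_I(C,C).
\]
Its points are the pairs $(\varphi,\psi)$ with $(\bigwedge_ij\wedge\id)\circ\varphi_f=\psi_f\circ j$ for all $f$. This condition is stable under composition. So $\E(j)$ is an operad, and the projections to $\E(M')$ and $\E(C)$ are operad maps.

Both $j_*$ and $j^*$ are equivariant homotopy equivalences, hence level equivalences. The usual retraction of $C\wedge[0,1]_+$ onto $C\cup_{M'}M'\wedge[0,1]_+$ only involves the interval coordinates, so it is a map of modules. It provides an equivariant path lifting function for $j^*$. Thus $j^*$ is a fibration on $H$-fixed points at every $H$-representation, for all $H\leqslant G\times\Sigma_I$. Its base change $\E(j)\to\E(M')$ is therefore a level equivalence. By two out of three, so is $\E(j)\to\E(C)$.
\end{proof}

\section{Two resolutions of the representation sphere}

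\subsection{The resolution by configurations}
We set
\[
Q(J)=\Ball[J]^+.
\]
The location map $\Ball[J]\to\Ball^J$ is proper, and the action map $\Ball[J/A]\times F(A)\to\Ball[J]$ covers a diagonal embedding. So the action map is proper, and $Q$ is a module. By Proposition~\ref{prop: FM}(b) we have
\[
Q(1)=\Ball^+,\qquad Q(J)/\partial Q(J)=\Conf_J(\Ball)^+.
\]

\begin{Prop}\label{prop: Q}
The module $Q$ is a resolution.
\end{Prop}
\begin{proof}
Condition (a) is Proposition~\ref{prop: FM}(b), and (b) is clear in arity one. Let $|J|\geq2$. For $x\in\Conf_J(V)$, let $y\in V^J$ be obtained from $x$ by translating and dilating so that $\sum y_j=0$ and $\sum|y_j|^2=1$. This is a function of $\theta(x)$ which extends continuously to $y\colon F(J)\to V^J$. Indeed, fix $i\in J$. The vectors $(x_j-x_i)/\max_k|x_k-x_i|$ are continuous expressions in the directions and ratios. One of them is zero and one has length $1$, so they can be normalized continuously. If the points $y_j(z)$ are distinct, then $z=\theta(y(z))$ by continuity. Hence they are distinct if and only if $z$ lies in the interior of $F(J)$.

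The map
\[
V\times[0,\infty)\times F(J)\longrightarrow V^J\times F(J),\qquad(c,r,z)\mapsto\bigl((c+ry_j(z))_j,z\bigr)
\]
is an equivariant closed embedding. It takes the dense subset where $r>0$ and $z$ is interior onto the graph of $\theta$. So its image is $V[J]$.

As $\Ball$ is convex, $(c,r,z)$ lies in $\Ball[J]$ if and only if $c\in\Ball$ and $r<\rho(c,z)$, where $\rho(c,z)$ is the first time at which one of the points $c+ry_j(z)$ reaches the unit sphere. The function $\rho$ is continuous, invariant, positive and finite. Dividing $r$ by it identifies $\Ball[J]$ with $\Ball\times[0,1)\times F(J)$. We obtain a $G\times\Sigma_J$-homeomorphism
\[
Q(J)\cong\Ball^+\wedge[0,1]\wedge F(J)_+,
\]
where $[0,1]$ is based at $1$. This proves (c). The subspace $\partial Q(J)$ corresponds to the locus where $r=0$ or $z\in\partial F(J)$. Its inclusion therefore arises from the equivariant cofibration
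\[
\bigl(\{0,1\}\times F(J)\cup[0,1]\times\partial F(J)\bigr)_+\longrightarrow\bigl([0,1]\times F(J)\bigr)_+
\]
by collapsing $\{1\}\times F(J)$ to the basepoint and smashing with $\Ball^+$. This proves (b).
\end{proof}

\subsection{The resolution by trees}
We set
\[
R(J)=S^V\wedge EF(J).
\]

\begin{Prop}\label{prop: R}
The module $R$ is a resolution with $R(1)=S^V$ and $R(J)/\partial R(J)=S^V\wedge BF(J)$.
\end{Prop}
\begin{proof}
Smashing with $S^V$ preserves resolutions, so we consider $EF$, and we may assume $|J|\geq2$. Take a point other than the basepoint, in normal form. Its vertices of height $1$ are pairwise disjoint. Together with the remaining singletons they form a partition $S$ of $J$. Removing these vertices leaves an $S$-tree with all heights in $(0,1)$, which is empty if $|S|=1$. This shows that $\partial EF(J)$ is the image of $X_0(J)\cup X_1(J)$, and it gives the inverse of the map in condition (a).

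A weakly increasing continuous self-map of $[0,1]$ acts on $X(J)$ through the heights, and this action commutes with $G\times\Sigma_J$. Multiplying all heights by a factor which decreases from $1$ to $0$ contracts $EF(J)$. This proves (c).

For (b), consider the linear homotopy from the identity of $[0,1]$ to the map which is $0$ on $[0,\frac13]$, is $1$ on $[\frac23,1]$ and is affine in between. It fixes $0$ and $1$. Let $\gamma_t$ be the induced homotopy of $X(J)$, and put
\[
u=\min(\min h,\,1-\max h)\colon X(J)\longrightarrow[0,1].
\]
This is a continuous invariant function with zero set $X'=X_0(J)\cup X_1(J)$. If $0<u(x)<\frac13$, then $\gamma_1(x)\in X'$. To obtain a deformation that is stationary on $X'$, we replace $\frac13$ by $u(x)$ and $\frac23$ by $1-u(x)$ in the definition of $\gamma_t(x)$. The result is an equivariant homotopy, defined on the neighborhood $\{u<\frac13\}$, which starts at the inclusion, fixes $X'$ pointwise and ends in $X'$. So $(X(J),X')$ is an equivariant neighborhood deformation retract pair. The inclusion $\partial EF(J)\to EF(J)$ is a cobase change of $X'_+\to X(J)_+$, hence a $G\times\Sigma_J$-cofibration.
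\end{proof}

Radial rescaling gives a $G$-homeomorphism $\Ball^+\cong S^V$. So Corollary~\ref{cor: uniqueness} yields

\begin{Cor}\label{cor: Q and R}
The modules $Q$ and $R$ are homotopy equivalent.
\end{Cor}

\section{Self-duality of the little disks operad}

\subsection{The action of the little disks}
Let $d\in D_V(I)$ and let $f\colon J\to I$ be a surjection. Consider the open subset of $\Ball[J]$ on which the location of each $j$ lies in $d_{f(j)}(\Ball)$. There, every direction or ratio involving two different fibers of $f$ is a continuous function of the locations. So this subset is $\prod_id_i(\Ball)[J_i]$, and the maps $d_i$ identify it with $\prod_i\Ball[J_i]$. Collapsing its complement defines
\[
\lambda(d)_f\colon Q(J)\longrightarrow\bigwedge_{i\in I}Q(J_i).
\]
These maps depend continuously on $d$, as they are the collapse maps of an open embedding $D_V(I)\times\prod_i\Ball[J_i]\to D_V(I)\times\Ball[J]$ over $D_V(I)$.

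The first case of~\eqref{eq: compatibility} holds because the module structure commutes with translations and dilations. The second holds because all elements of $A$ have the same location in $m\circ_Ap$, while the disks are disjoint. Finally, the collapse map of a composite of open embeddings is the composite of the collapse maps. We obtain a map of operads in orthogonal $G$-spectra
\[
\lambda\colon\Sigma^\infty_+D_V\longrightarrow\E(Q).
\]

\begin{Prop}\label{prop: lambda}
The map $\lambda$ is a genuine equivalence.
\end{Prop}
\begin{proof}
In arity $I$, the composite $\ev\circ\lambda$ is adjoint to the map
\begin{equation}\label{eq: scanning}
D_V(I)_+\wedge\Conf_I(\Ball)^+\longrightarrow(\Ball^I)^+
\end{equation}
which sends $d\wedge y$ to $(d_i^{-1}(y_i))_i$ if $y_i\in d_i(\Ball)$ for all $i$, and to the basepoint otherwise. This adjoint is a genuine equivalence by Proposition~\ref{prop: scanning} in the appendix. The map $\ev$ is a level equivalence by Propositions~\ref{prop: evaluation} and~\ref{prop: Q}.
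\end{proof}

\subsection{The action of the Koszul dual}
By assembly, a point $\alpha\in(\Sigma^VKF)(I)(W)$ determines a map
\[
\tilde\alpha\colon S^V\wedge BF(I)\longrightarrow(S^V)^{\wedge I}\wedge S^W.
\]
For a surjection $f\colon J\to I$, let $\kappa(\alpha)_f$ be the composite
\[
S^V\wedge EF(J)\xrightarrow{\ \id\wedge\delta_f\ }S^V\wedge BF(I)\wedge\bigwedge_{i}EF(J_i)
\xrightarrow{\ \tilde\alpha\wedge\id\ }\bigwedge_{i}R(J_i)\wedge S^W,
\]
where the $i$th copy of $S^V$ is joined to $EF(J_i)$. This family satisfies~\eqref{eq: compatibility} by Lemma~\ref{lem: cutting}(a).

If $\alpha'$ is the composite of $\alpha$ with elements $\beta_i$ along $g\colon I'\to I$, then $\tilde\alpha'$ applies $\delta_g$, then $\tilde\alpha$, and then the maps $\tilde\beta_i$. By Lemma~\ref{lem: cutting}(b), $\kappa(\alpha')$ is therefore the composite of $\kappa(\alpha)$ with the $\kappa(\beta_i)$. The unit is preserved as well, so we have a map of operads in orthogonal $G$-spectra
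\[
\kappa\colon\Sigma^VKF\longrightarrow\E(R).
\]

\begin{Prop}\label{prop: kappa}
The map $\kappa$ is a genuine equivalence.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem: cutting}(c) we have $\ev(\kappa(\alpha))=\tilde\alpha$. So $\ev\circ\kappa$ is obtained by applying $\Omega^V$ to the assembly map~\eqref{eq: assembly} for $N=V^I$ and $A=BF(I)$. It is a genuine equivalence by Lemma~\ref{lem: cells}. The map $\ev$ is a level equivalence by Propositions~\ref{prop: evaluation} and~\ref{prop: R}.
\end{proof}

\subsection{The comparison}
We can now prove the main result.

\begin{Thm}[Equivariant Koszul self-duality]\label{thm: main}
Let $G$ be a compact Lie group and $V$ a nonzero orthogonal $G$-representation. Then $\Sigma^\infty_+D_V$ and $\Sigma^VKF_V$ are connected by a chain of maps of operads in orthogonal $G$-spectra, each of which induces in every arity $I$ an isomorphism on $\pi_*^H$ for all closed subgroups $H\leqslant G\times\Sigma_I$.
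\end{Thm}
\begin{proof}
Consider
\[
\Sigma^\infty_+D_V\xrightarrow{\ \lambda\ }\E(Q)\ \simeq\ \E(R)\xleftarrow{\ \kappa\ }\Sigma^VKF_V.
\]
The middle chain of level equivalences is provided by Corollary~\ref{cor: Q and R} and Proposition~\ref{prop: invariance}. The outer maps are genuine equivalences by Propositions~\ref{prop: lambda} and~\ref{prop: kappa}.
\end{proof}

\begin{Rmk}
The suspension has to involve the representation and not just its dimension. Suppose that $\Sigma^\infty_+D_V$ is also genuinely equivalent to $\Sigma^WKF_V$, and let $H\leqslant G$ satisfy $V^H\neq0$. Taking geometric $H$-fixed points in arity two shows that the nonzero finite spectrum $\Sigma^\infty_+S(V^H)$ is equivalent to its own shift by $\dim W^H-\dim V^H$. Hence $\dim W^H=\dim V^H$.
\end{Rmk}

\section{Algebras and the spectral Lie operad}

\subsection{The bar construction of an algebra}
Let $A$ be an $F_V$-algebra in based $G$-spaces or in orthogonal $G$-spectra, with respect to the smash product. As there are no operations of arity zero, $A$ has no unit and plays the role of an augmentation ideal. For a module $M$, let $M\circ_FA$ be the quotient of
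\[
\bigvee_{n\geq1}M(\{1,\dots,n\})\wedge_{\Sigma_n}A^{\wedge n}
\]
which coequalizes the actions of $F$ on $M$ and on $A$.

The object $EF\circ_FA$ is the two sided bar construction $B(1,F_V,A)$, which computes the derived indecomposables of a suitably cofibrant algebra. The object $\mathrm{Bar}^V(A)=Q\circ_FA$ consists of configurations in $\Ball$ with labels in $A$. Labels are multiplied when points collide, and a configuration vanishes when a point reaches the boundary. This is the configuration model for the reduced $V$-fold bar construction. The non-equivariant version of the following result is due to Basterra and Mandell~\cite{BM} and Francis~\cite{Francis}.

\begin{Cor}
There is a $G$-homotopy equivalence
\[
\mathrm{Bar}^V(A)\simeq S^V\wedge B(1,F_V,A),
\]
natural in the $F_V$-algebra $A$.
\end{Cor}
\begin{proof}
The functor $-\circ_FA$ commutes with smashing with a based $G$-space. So it preserves homotopies and sends $R$ to the right hand side. Now apply Corollary~\ref{cor: Q and R}.
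\end{proof}

\subsection{The spectral Lie operad}
The map $F_V\to\Com$ induces an operad map $\Lie\to KF_V$. By Theorem~\ref{thm: main}, we obtain a morphism
\[
\Sigma^V\Lie\longrightarrow\Sigma^\infty_+D_V
\]
in the category of operads with the genuine equivalences inverted.

Now let $G$ be finite, with real regular representation $\rho_G$. The inclusions $n\rho_G\subset(n+1)\rho_G$ induce maps of Fulton--MacPherson operads, and hence a tower of operads $KF_{n\rho_G}$ under $\Lie$. Recall that $\Gamma\leqslant G\times\Sigma_I$ is a \emph{graph subgroup} if its projection to $G$ is injective.

\begin{Cor}
For $G$ finite, the map
\[
\Lie(I)\longrightarrow\holim_n KF_{n\rho_G}(I)
\]
to the derived limit in genuine $G\times\Sigma_I$-spectra induces an isomorphism on $\pi_*^\Gamma$ for every graph subgroup $\Gamma$. The $n\rho_G$-fold suspension of the $n$th operad in the tower is genuinely equivalent to $\Sigma^\infty_+D_{n\rho_G}$.
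\end{Cor}
\begin{proof}
The second statement is Theorem~\ref{thm: main}. For the first, we may assume $|I|\geq2$. Dualizing takes homotop} colimits to homotopy limits, and subgroups of graph subgroups are graph subgroups. So it suffices to show that the connectivity of $BF_{n\rho_G}(I)^\Gamma\to B\Com(I)^\Gamma$ tends to infinity.

Let $H\leqslant G$ and let $S$ be a finite $H$-set. The space of $H$-injections $S\to n\rho_G$ is the complement, in the vector space of $H$-maps, of the subspaces $x_s=x_{s'}$ for $s\neq s'$. Since $H$-maps to $\rho_G$ separate the points of $S$, these subspaces have codimension at least $n$. Hence $F_{n\rho_G}(S)^H$ is $(n-2)$-connected.

Put $P=F_{n\rho_G}$. Taking $\Gamma$-fixed points preserves the pushouts in Lemma~\ref{lem: cells}, and only $\Gamma$-invariant trees $T$ contribute. For such a tree,
\[
(P_T)^\Gamma\cong\prod_{[A]\in T/\Gamma}P(\inp(A))^{\Gamma_A},
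\]
where the stabilizer $\Gamma_A$ embeds in $G$. This space is $(n-2)$-connected by the previous paragraph, while $\Com_T$ is a point. By induction over the filtration, the map in question is $(n-1)$-connected.
\end{proof}

\section{Appendix}

It remains to prove the duality statement used in Proposition~\ref{prop: lambda}.

\begin{Prop}\label{prop: scanning}
The adjoint
\[
\Sigma^\infty_+D_V(I)\longrightarrow\map\bigl(\Conf_I(\Ball)^+,(\Ball^I)^+\bigr)
\]
of~\eqref{eq: scanning} is a genuine equivalence of $G\times\Sigma_I$-spectra.
\end{Prop}
\begin{proof}
Put $L=G\times\Sigma_I$, $N=V^I$, $U=\Conf_I(\Ball)$ and $Y=(\Ball^I)^+\cong S^N$. The function
\[
e(x)=\sum_{i\neq j}\frac1{|x_i-x_j|^2}+\sum_i\frac1{1-|x_i|^2}
\]
on $U$ is smooth, positive and $L$-invariant, and its sublevel sets are compact. It is a rational function, so it has only finitely many critical values. Choose $c$ greater than all of them and let $X=\{e\leq c\}$. This is a compact smooth $L$-submanifold of $N$ with boundary. The flow of $\nabla e/|\nabla e|^2$ gives an $L$-homeomorphism $\{e\geq c\}\cong\partial X\times[c,\infty)$. Consequently:
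\begin{itemize}
\item[(i)] the inclusion $X\to U$ is an $L$-homotopy equivalence;
\item[(ii)] $U^+$ is the union of $X$ and the cone on $\partial X$, hence finite by~\cite{Illman};
\item[(iii)] $U^+\setminus X$ is $L$-contractible.
\end{itemize}

As $X$ is compact, there is an $\varepsilon>0$ such that for every $x\in X$ the balls of radius $\varepsilon$ around the points $x_i$ form an element of $D_V(I)$. The resulting map $X\to D_V(I)$ is an $L$-homotopy equivalence by (i). The restriction of~\eqref{eq: scanning} along it is
\[
s\colon X_+\wedge U^+\longrightarrow Y,\qquad s(x\wedge y)=q\bigl((y-x)/\varepsilon\bigr),
\]
where $q\colon N\to Y$ collapses the complement of $\Ball^I$. By (ii) and Section~\ref{subsec: spectra}, it suffices to show that $s$ is a duality pairing.

Consider the inclusions of pairs
\[
(U^+,\{\infty\})\longrightarrow(U^+,U^+\setminus X)\longleftarrow(U,U\setminus X)\longrightarrow(N,N\setminus X).
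\]
On mapping cones they induce weak equivalences of the fixed points of all subgroups of $L$. For the first this follows from (iii). For the other two it is excision for the open covers $\{U,U^+\setminus X\}$ of $U^+$ and $\{U,N\setminus X\}$ of $N$.

We have $q((y-x)/\varepsilon)=0$ only if $y=x$. So the formula for $s$ defines compatible maps from the products of $X$ with these four pairs to $(Y,Y\setminus0)$. Since $Y\setminus0$ is $L$-contractible, the pairing induced by the first of them is isomorphic to $s$ in the equivariant homotopy category. The pairing induced by the last is that of Theorem~\ref{thm: Alexander}, followed by the equivalence
\[
N\hq(N\setminus0)\longrightarrow Y\hq(Y\setminus0),\qquad v\mapsto q(v/\varepsilon).
\]
Hence $s$ is a duality pairing.
\end{proof}

\end{document}
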